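\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The Automorphism Group of Smooth Complete\\
Intersections in the Grassmannians $\G(k,n)$}
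\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all types of complete intersections in Grassmannians
that have a smooth member of dimension at least two with a non-zero vector
field. Outside projective spaces and quadrics, they are linear sections of
codimension at most four in $\G(2,n)$, $\G(3,6)$, $\G(3,7)$ or $\G(3,8)$.

\noindent We also show that projective equivalences between complete
intersections extend to the Grassmannian, and we list the types whose general
member has a non-trivial automorphism.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Among the smooth complete intersections of dimension at least two in a
projective space, only linear spaces and quadrics carry vector fields, see
\cite{Be}. In a Grassmannian the answer is richer. Piontkowski and Van de Ven
\cite{PV} computed the automorphism groups of the general linear sections
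$\GG(1,N)\cap H$, $\GG(1,N)\cap H^2$, $\GG(1,4)\cap H^3$ and, up to a finite
group, $\GG(1,5)\cap H^3$. They conjectured that, trivial cases aside, no other
general section of a Grassmannian of lines has a group of positive dimension.

General linear sections are now well understood. Bai, Fu and Manivel \cite{BFM}
identify the vector fields on a Fano linear section with the infinitesimal
stabiliser of its span, and the generic stabilisers are known from the work of
\`Elashvili, A.~M.~Popov, and Guralnick and Lawther, see \cite{GL}. Together
these results confirm the conjecture. Dedieu and Manivel \cite{DM} found the
full groups of the general Mukai varieties. Results on \emph{all} smooth members
of a family have, to our knowledge, been limited to special families, such as
hyperplane sections \cite{BM}, Fano threefolds \cite{KPS} and Gushel--Mukai
varieties \cite{DK}.

\medskip
Here we treat all smooth complete intersections in all Grassmannians. Let
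$\G(k,n)$ be the Grassmannian of $k$-dimensional subspaces of $\CC^n$, so that
$\GG(1,N)=\G(2,N+1)$. We always assume $2\le k\le n/2$ and $n\ge5$, which
leaves out only the projective spaces and the quadric $\G(2,4)$.

\medskip
\noindent\textbf{Theorem \ref{main}.}
\emph{Let $X\subset\G(k,n)$ be a smooth complete intersection of $l\ge1$
hypersurfaces with $\dim X\ge2$. Then $\Ho^0(X,T_X)=0$, unless $X$ is a linear
section and}
\begin{equation}\label{list}
\begin{array}{ll}
k=2,\ n\text{ even},\ l\le4,&\text{or}\\
k=2,\ n\text{ odd},\ l\le3,&\text{or}\\
k=3,\ n+l\le9.
\end{array}
\end{equation}
\emph{For each triple $(k,n,l)$ in this list there is a smooth linear section
with a non-trivial action of $\CC^*$.}

\medskip
So outside this list $\aut(X)$ is finite, unless $X$ is a K3 surface. The list
is longer than the one for general sections: the conjecture of \cite{PV} becomes
false if ``general'' is replaced by ``smooth''.

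Three further results complete the picture. First, every projective equivalence
between complete intersections of positive dimension, singular ones included,
extends uniquely to the Grassmannian (Theorem \ref{extension}). Extension of
automorphisms was proved for smooth hyperplane sections by Benedetti and Manivel
\cite{BM} and for smooth hypersurfaces of degree at least three by Quedo
\cite{Q}. It is stated in \cite[Theorem 1.2]{PV} for general linear sections of
$\GG(1,N)$ of dimension at least three, but the argument there only yields a
projective transformation of $H^l$, so we do not use it. Secondly, we list the
types whose general member has a non-trivial automorphism (Theorem
\ref{general}). All are linear; for the analogous question in projective space
see \cite{CPZ,Cu}. Thirdly, we describe the identity component of the group for
every smooth linear section of a Grassmannian of lines (Sections \ref{even} and
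\ref{odd}). We do not classify the finite groups of special members, nor the
groups of the special sections of $\G(3,6)$ and $\G(3,7)$.

\medskip
The proof of the main theorem uses the standard resolution of the forms on a
complete intersection, as in the work of Flenner \cite{F}, Konno \cite{K} and
Liu \cite{L}. It succeeds in every case because of an inequality for twisted
forms on the Grassmannian, which is proved in the appendix, and a cancellation
that comes from the hard Lefschetz theorem.

\section{Preliminary}

Put $V=\CC^n$, $\Lambda=\ext^kV$ and $\GG=\G(k,n)\subset\PP(\Lambda)$. Then
$D:=\dim\GG=k(n-k)>n$ and $K_\GG=\cO(-n)$. The ideal
$I\subset S=\sym\,\Lambda^*$ of $\GG$ is generated by quadrics, and $S/I$ is
Cohen--Macaulay. The group $\aut(\GG)\subset\PP\GL(\Lambda)$ is $\PP\GL(V)$ for
$n\ne2k$, and contains it with index two for $n=2k$. As in \cite{PV},
$\aut(X,\GG)$ denotes the stabiliser of $X$ in $\aut(\GG)$.

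A complete intersection is a subscheme $X\subset\GG$ of codimension $l<D$,
defined by forms $f_1,\dots,f_l$ of degrees $1\le e_1\le\dots\le e_l$. Its
homogeneous coordinate ring $R_X=S/(I,f_1,\dots,f_l)$ is Cohen--Macaulay of
dimension at least two, hence equal to $\bigoplus_m\Ho^0(X,\cO(m))$. Let
$W\subset\Lambda^*$ be the span of the linear forms among the $f_a$. Then $X$
spans $\PP(E)$ with $E=W^\perp$. If all $e_a=1$, we write $X=\GG\cap H^l$.

We begin with the cohomology of the normal bundle $\cN$ of $\GG$ in
$\PP(\Lambda)$. Vanishing results of this kind go back to Svanes \cite{Sv}.

\begin{lemma}\label{normal}
For every complete intersection $X$ we have $\Ho^0(\cN(-2)|_X)=0$, and the
natural map $\Lambda\to\Ho^0(\cN(-1)|_X)$ is bijective.
\end{lemma}
\begin{proof}
The bundle $J$ of principal parts of $\cO(1)$ sits in two exact sequences
\[
0\to\Omega_\GG(1)\to J\to\cO(1)\to0,\qquad
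0\to\cN^*(1)\to\Lambda^*\otimes\cO\to J\to0 .
\]
The class of the first generates $\Ho^1(\Omega_\GG)$. So Lemma \ref{oneforms}
gives $\Ho^q(J(m))=0$ for $0<q<D$ and all $m$, and $\Ho^0(J(m))=0$ for $m<0$.

For $m\ge0$ the image of $\Lambda^*\otimes\Ho^0(\cO(m))$ in $\Ho^0(J(m))$ maps
onto $\Ho^0(\cO(m+1))$. The kernel $\Ho^0(\Omega_\GG(m+1))$ is zero for $m=0$.
For $m>0$ it is irreducible, and it meets the image in the non-zero forms
$x^{m-1}(x\,dy-y\,dx)$ with $x,y\in\Lambda^*$ independent. Hence the image is
all of $\Ho^0(J(m))$. By the second sequence no twist of $\cN^*$ has cohomology
in the degrees $0<q<D$, and by Serre duality the same holds for $\cN$.

For $m\le0$ we have $\Ho^0(J^*(m))=0$, since $\Ho^0(T_\GG(-1))=0$, and
$\Ho^1(J^*(m))=0$ by duality. The dual of the second sequence now gives
$\Ho^0(\cN(-1))=\Lambda$ and $\Ho^0(\cN(m))=0$ for $m\le-2$. The lemma follows
from the Koszul resolution of $\cO_X$, which has length $l<D$.
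\end{proof}

The next proof follows the familiar principle that an extension of a projective
variety is governed by the sections of its normal bundle twisted by $\cO(-1)$
and $\cO(-2)$, compare \cite{W,CDS}.

\begin{theorem}\label{extension}
Let $X,X'\subset\GG$ be complete intersections of positive dimension, not
necessarily smooth. Every projective isomorphism between their spans that maps
$X$ onto $X'$ is the restriction of exactly one automorphism of $\GG$.
\end{theorem}
\begin{proof}
Let $\bar I$ be the image of $I$ in $\bar S=\sym\,E^*$, and let
$I_X\subset\bar S$ be the ideal of $X$. The normal bundle of $X$ in $\PP(E)$ is
$\cN|_X\oplus\bigoplus_{e_a\ge2}\cO_X(e_a)$, and the sections of its $m$-th
twist are the homomorphisms $I_X\to R_X$ of degree $m$. By Lemma \ref{normal} a
homomorphism of degree $-2$ vanishes on $\bar I$, while its values on the
quadrics among the $f_a$ are arbitrary. So $\bar I_2$ is the common kernel in
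$(I_X)_2$ of these homomorphisms. Therefore the given isomorphism maps
$\GG\cap\PP(E)$ onto the corresponding section for $X'$, and we may assume that
$X$ and $X'$ are linear sections.

Write $S=\bar S[t_1,\dots,t_l]$ with $t=(t_1,\dots,t_l)$ a basis of $W$. Extend
the given isomorphism to some $\gamma\in\GL(\Lambda)$, and let $I'$ be the ideal
of $\gamma^{-1}(\GG)$. Both $I$ and $I'$ reduce to $\bar I$, and $t$ is a regular
sequence modulo each. So every $q\in\bar I_2$ has a unique lift
\[
\tilde q=q+\sum_a t_aA_a(q)+\sum_{a\le b}t_at_bB_{ab}(q)\in I_2,
\]
and likewise a unique lift $\tilde q'\in I'_2$, with coefficients $A'_a$ and
$B'_{ab}$. By Lemma \ref{normal} the map
\[
\theta:\Lambda\longrightarrow\Hom(\bar I,R_X)_{-1},\qquad
\theta(v)(q)=(\partial_v\tilde q)|_{t=0},
\]
is bijective, and so is the map $\theta'$ defined by $I'$. The two agree on $E$.
After replacing $\gamma$ by $\gamma\,\theta'^{-1}\theta$ we have
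$\theta=\theta'$, and hence $A_a=A'_a$.

A relation $\sum r_\alpha q_\alpha=0$ over $\bar S$ among elements of $\bar I_2$
lifts to a relation $\sum\tilde r_\alpha\tilde q_\alpha=0$, because $t$ is regular
modulo $I$. Then
\[
\sum\tilde r_\alpha(\tilde q'_\alpha-\tilde q_\alpha)\in I'\cap(t)^2=(t)^2I' .
\]
The coefficient of $t_at_b$ shows that
$\sum r_\alpha(B'_{ab}-B_{ab})(q_\alpha)\in\bar I$. Thus $B'_{ab}-B_{ab}$ defines
an element of $\Hom(\bar I,R_X)_{-2}$, which is zero by Lemma \ref{normal}. We
conclude that $I=I'$, i.e.\ $\gamma$ preserves $\GG$.

If $u\in\GL(\Lambda)$ preserves $\GG$ and is the identity on $E$, then
$\tilde q\circ u=\tilde q$ for all $q$. So $\theta u=\theta$ and $u=1$. This
proves uniqueness.
\end{proof}

\begin{corollary}\label{autequal}
If $X$ is smooth of dimension at least two and not a K3 surface, then
$\aut(X)=\aut(X,\GG)$.
\end{corollary}
\begin{proof}
We must show that automorphisms preserve $\cO_X(1)$. For $\dim X\ge3$ this
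bundle generates the Picard group, by the Lefschetz theorem. For $\dim X=2$ the
surface $X$ is simply connected, so its Picard group is torsion free, and $K_X$
is a non-zero multiple of $\cO_X(1)$.
\end{proof}

The K3 surfaces occur only for the degrees $(1,1,1,2)$ in $\G(2,5)$ and for
$\G(2,6)\cap H^6$.

\medskip
A linear section is smooth of codimension $l$ if and only if no non-zero
$\omega\in W$ is tangent to $\GG$ at one of its points. For $k=2$ the skew form
$\omega$ is tangent at the plane $U$ if and only if $U\subset\ker\omega$
\cite[Corollary 1.5]{PV}.

\begin{lemma}\label{smooth}
Suppose that the dual variety of $\GG$ is a hypersurface with irreducible
equation $\Phi$. If $\Phi|_W$ defines a smooth hypersurface in $\PP(W)$, then
$\GG\cap\PP(W^\perp)$ is smooth of codimension $\dim W$.
\end{lemma}
\begin{proof}
If $\omega$ is tangent at $\PP(v)$, then $\Phi(\omega)=0$, and
$d\Phi(\omega)\in\CC v$ by biduality. If also $0\ne\omega\in W$ and
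$v\in W^\perp$, then $\PP(\omega)$ is a singular point of $\{\Phi|_W=0\}$.
\end{proof}

\section{$\G(k,n)\cap H^l$}\label{linear}

Let $X$ be a smooth complete intersection of dimension $d=D-l\ge2$. Its degrees
are arbitrary for the moment. Put
\[
r=n-\sum e_a,\qquad c=2n-D=4-(k-2)(n-k-2).
\]
Then $T_X=\Omega_X^{d-1}(r)$. This bundle has no sections for $r<0$ by Nakano's
vanishing theorem, and none for $r=0$ because
$h^0(\Omega_X^{d-1})=h^{d-1}(\cO_X)=0$. So in all vanishing proofs we may assume
$r>0$.

Let $\cE=\bigoplus\cO(-e_a)$. The conormal sequence of $X$ in $\GG$ yields the
resolution
\begin{equation}\label{res}
0\to C_{d-1}\to\dots\to C_0\to T_X\to0,\qquad
C_j=\sym^j\cE\otimes\Omega_\GG^{d-1-j}(r)|_X .
\end{equation}
Hence $\Ho^0(T_X)$ is filtered by subquotients of the homology groups of
\begin{equation}\label{row}
\Ho^j(C_{j+1})\longrightarrow\Ho^j(C_j)\longrightarrow\Ho^j(C_{j-1}),
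\qquad j\ge0 .
\end{equation}
By the Koszul resolution, $\Ho^j(C_j)$ is in turn filtered by subquotients of
\begin{equation}\label{terms}
\Ho^{i+j}\bigl(\GG,\ \ext^i\cE\otimes\sym^j\cE\otimes\Omega_\GG^{d-1-j}(r)\bigr),
\qquad0\le i\le l .
\end{equation}
A summand $\cO(-\sum m_ae_a)$ of $\ext^i\cE\otimes\sym^j\cE$, where
$\sum m_a=i+j$, contributes the group $\Ho^q(\Omega_\GG^p(t))$ with
\[
p=d-1-j,\quad q=i+j,\quad t=n-l-q-\varepsilon,\quad
\varepsilon=\sum(e_a-1)(1+m_a)\ge0 .
\]

\begin{lemma}\label{key}
If this group is non-zero, then one of the following holds:
\begin{enumerate}
\item[\rm(a)] $t>0$ and $l+i+2\varepsilon\le\min(c,3)$;
\item[\rm(b)] $t=0$, $p=q$ and $l+i+2\varepsilon=c+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $p+q=d-1+i<D$, Nakano's theorem excludes $t<0$. A direct computation gives
\[
p-q=2t+(l+i+2\varepsilon-1-c).
\]
For $t=0$ we have $p=q$, which is (b). For $t>0$ Proposition \ref{twisted} gives
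the strict inequality $p-q<Dt/n=2t-ct/n$, that is
\[
0\le l+i+2\varepsilon-1<c\,(1-t/n).
\]
As $0<t<n$, it follows that $c>0$ and $l+i+2\varepsilon\le c$. If $c>3$, then
$c=4$ and $k=2$. In this case Proposition \ref{twisted} also gives
$p-q\le2t-2$, so $l+i+2\varepsilon\le3$.
\end{proof}

For the rest of this section $X=\GG\cap H^l$, so that $\cE=W\otimes\cO(-1)$ and
$\varepsilon=0$. The terms of type (b) are non-zero, and we have to see when they
cancel. Each $f\in W$ gives a section $df$ of $\Omega_\GG(1)|_X$. For
$A\subset\{1,\dots,l\}$ let $f_A$ and $df_A$ be the exterior products of the
$f_a$ and of the $df_a$ with $a\in A$.

\begin{lemma}\label{inject}
For $2j\le d$ and all $s\ge0$ the map
\[
\ext^sW\otimes\Ho^j(\GG,\Omega_\GG^j)\longrightarrow
\Ho^j(X,\Omega_\GG^{j+s}(s)|_X),\qquad
f_A\otimes\alpha\longmapsto df_A\wedge\alpha,
\]
is injective.
\end{lemma}
\begin{proof}
Suppose $\sum_A df_A\wedge\alpha_A=0$. Fix $A$, and multiply by the $df_a$ with
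$a\notin A$ and by any $\beta\in\Ho^{d-j}(\GG,\Omega_\GG^{d-j})$. This gives
$df_1\wedge\dots\wedge df_l\wedge\alpha_A\wedge\beta=0$ in
$\Ho^d(\Omega_\GG^D(l)|_X)$. Under the adjunction isomorphism
$\Omega_\GG^D(l)|_X\cong\Omega_X^d$ this class is the restriction of
$\alpha_A\beta$. So $\int_\GG h^l\alpha_A\beta=0$ for all $\beta$, where $h$ is
the hyperplane class, and $h^l\alpha_A=0$. Since $2j+l\le D$, the hard Lefschetz
theorem gives $\alpha_A=0$.
\end{proof}

\begin{proposition}\label{linvanish}
If $(k,n,l)$ is not in the list \eqref{list}, then $\Ho^0(T_X)=0$.
\end{proposition}
\begin{proof}
The hypothesis says that either $l>c$, or $k=2$, $n$ is odd and $l=c=4$. So case
(a) of Lemma \ref{key} cannot occur. If $l>c+1$, neither can (b), and we are
done. Otherwise the only non-zero group \eqref{terms} is the one with
\[
i=c+1-l\in\{0,1\},\qquad p=q=r,\qquad j=r-i .
\]
Fix these values of $i$ and $j$. It remains to show that \eqref{row} is exact for
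this $j$. We have $d-1=r+j$, hence $2j<d$ and
\[
C_{r-s}=\sym^{r-s}W\otimes\Omega_\GG^{j+s}(s)|_X\qquad(0\le s\le r),
\]
with differential
$\phi\otimes\eta\mapsto\sum_a(\partial\phi/\partial f_a)\otimes df_a\wedge\eta$.
By Lemma \ref{inject} the complex $\Ho^j(C_\bullet)$ contains the subcomplex with
terms
\[
\sym^{r-s}W\otimes\ext^sW\otimes\Ho^j(\GG,\Omega_\GG^j).
\]
This is the part of degree $r>0$ of a polynomial de Rham complex, tensored with
a vector space, so it is exact. We claim that its term with $s=i$ is all of
$\Ho^j(C_j)$. Indeed, \eqref{terms} shows that
\[
h^j(C_j)\le\dim\bigl(\sym^jW\otimes\ext^iW\bigr)\cdot b_{2r}(\GG),
\]
so it suffices that the Betti numbers $b_{2r}$ and $b_{2j}$ of $\GG$ agree. For
$i=0$ this is trivial. For $i=1$ we have $k=2$, the number $r=n-4$ is odd, and
$b_{2r}=b_{2r-2}=(r+1)/2$. So every cycle in $\Ho^j(C_j)$ is a cycle of an exact
subcomplex, hence a boundary.
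\end{proof}

We now show that the list cannot be shortened.

\begin{proposition}\label{examples}
For each triple in \eqref{list} some smooth section $\G(k,n)\cap H^l$ has a
non-trivial action of $\CC^*$.
\end{proposition}
\begin{proof}
By Theorem \ref{extension} it is enough to find a smooth section preserved by a
non-trivial torus of $\PP\GL(V)$. If the torus fixes $W$ pointwise, then by
Bertini's theorem general subspaces of $W$ give examples in all smaller
codimensions.

\smallskip
\emph{$k=2$, $n=2m+1$.} The cases $l\le2$ are in \cite{PV}. For $l=3$ take
$V=\sym^{2m}\CC^2$ with its invariant quadratic form, and let $W$ be the image of
$\mathfrak{sl}_2$ in $\mathfrak{so}(V)=\ext^2V^*$. Every non-zero element of
$\mathfrak{sl}_2$ has a one-dimensional kernel on $V$. So no element of $W$ is
tangent to $\GG$, and the section is smooth. It is preserved by $\PP\GL(2,\CC)$.

\smallskip
\emph{$k=2$, $n=2m$, $l=4$.} Write $V=V_+\oplus V_-$ with $\dim V_\pm=m$, and
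let $\CC^*$ act with weights $\pm1$. It fixes $V_+^*\otimes V_-^*$ pointwise. On
this space the Pfaffian $\Phi$ is a determinant, whose singular locus has
codimension four. So Lemma \ref{smooth} applies to a general four-dimensional
subspace $W$.

\smallskip
\emph{$k=3$, $(n,l)=(6,3)$ or $(7,2)$.} Here $\Phi$ has degree $4$ and $7$
respectively, and $\{\Phi\ne0\}$ is the open $\GL(V)$-orbit \cite{SK,T}. Write
$V=V_+\oplus V_-\oplus V_0$ with $\dim V_\pm=2$, and let $\CC^*$ act with weights
$1,-1,0$. The space of invariant forms is
\[
\Lambda_0^*=(V_+^*\otimes V_-^*\otimes V_0^*)\oplus\ext^3V_0^* .
\]
It meets the open orbit: in suitable coordinates it contains
$x_1x_2x_3+y_1y_2y_3$ for $n=6$, and $x_1x_2x_3+y_1y_2y_3+x_0\sum x_iy_i$ for
$n=7$. (Give $x_1,y_2$ the weight $1$ and $x_2,y_1$ the weight $-1$.)

An invariant form kills all vectors of non-zero weight. So it is tangent to $\GG$
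if its first component is tangent to the Segre variety
$\PP(V_+)\times\PP(V_-)\times\PP(V_0)$. For $n=7$ it is also tangent, at $V_0$,
if its second component $z$ vanishes. The hyperdeterminants $\mathrm{Det}$ of the
formats $2\times2\times2$ and $2\times2\times3$ are irreducible of degrees $4$
and $6$ \cite[Chapter 14]{GKZ}. Comparing degrees, we see that up to a scalar
$\Phi|_{\Lambda_0^*}$ is $\mathrm{Det}$ for $n=6$ and $z\cdot\mathrm{Det}$ for
$n=7$. The first hypersurface is smooth in codimension two, because the orbits of
$2\times2\times2$ tensors have the dimensions $8,7,5,5,5,4,0$. The second is
reduced. So Lemma \ref{smooth} applies to a general $W\subset\Lambda_0^*$ of
dimension three and two respectively.

\smallskip
\emph{$k=3$, $n=8$, $l=1$.} The stabiliser of a general trivector in eight
variables has the Lie algebra $\mathfrak{sl}_3$ \cite{SK}.
\end{proof}

\section{$\G(k,n)\cap\{f_1=\dots=f_l=0\}$}

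We keep the notation of the last section and now suppose $e:=e_l\ge2$. As before
$r>0$, so $l\le n-2$. Let $\mathcal F\subset T_\GG|_X$ be the common kernel of
$df_1,\dots,df_{l-1}$. It is an extension of $\cO_X(e)$ by $T_X$, which gives
\begin{equation}\label{wedge}
0\to\ext^2T_X(-e)\to\ext^2\mathcal F(-e)\to T_X\to0 .
\end{equation}

\begin{lemma}\label{middle}
$\Ho^0(\ext^2\mathcal F(-e))=0$.
\end{lemma}
\begin{proof}
This bundle is contained in $\ext^2T_\GG(-e)|_X=\Omega_\GG^{D-2}(n-e)|_X$. By the
Koszul resolution it suffices to show that $\Ho^i(\Omega_\GG^{D-2}(t))=0$ for
$0\le i\le l$ and $t\le n-2-i$. For $t>0$ this follows from Proposition
\ref{twisted}, since
\[
Dt/n\le D-D(2+i)/n<D-2-i .
\]
For $t\le0$ the dual group is $\Ho^{D-i}(\Omega_\GG^2(-t))$. It vanishes by the
same proposition, because $D-i>2$.
\end{proof}

\begin{lemma}\label{left}
$\Ho^1(\ext^2T_X(-e))=0$.
\end{lemma}
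\begin{proof}
Resolve $\ext^2T_X(-e)=\Omega_X^{d-2}(r-e)$ as in \eqref{res}. The term in
position $j-1$ is
\[
\sym^{j-1}\cE\otimes\Omega_\GG^{d-1-j}(r-e)|_X ,
\]
and we need its $j$-th cohomology to vanish for all $j\ge1$. This term is the
direct summand of $C_j$ given by the monomials divisible by the last generator of
$\cE$. So only summands of \eqref{terms} with $m_l\ge1$ are involved. For these
$\varepsilon\ge2$, and $l+i+2\varepsilon\ge5$. By Lemma \ref{key} a non-zero
summand must have $c=4$, $l=1$, $i=0$, $\varepsilon=2$ and $p=q$. Then
$\varepsilon=(e-1)(1+j)$ forces $j=1$, so $p=q=1$, $d=3$ and $D=4$. This
contradicts $D>n\ge5$.
\end{proof}

By \eqref{wedge} the two lemmas give $\Ho^0(T_X)=0$. Together with Propositions
\ref{linvanish} and \ref{examples} this proves

\begin{theorem}\label{main}
Let $X\subset\G(k,n)$ be a smooth complete intersection of $l\ge1$ hypersurfaces
with $\dim X\ge2$. Then $\Ho^0(X,T_X)=0$, unless $X$ is a linear section and
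$(k,n,l)$ is in the list \eqref{list}. For each triple in this list there is a
smooth linear section with a non-trivial action of $\CC^*$.
\end{theorem}

Outside the list, the linear algebraic group $\aut(X,\GG)$ is therefore finite.
By Corollary \ref{autequal} so is $\aut(X)$, unless $X$ is a K3 surface.

\section{The general complete intersection}

Consider the following triples $(k,n,l)$:
\begin{equation}\label{genlist}
\begin{array}{l}
(2,n,1),\ (2,n,2),\ (2,5,3),\ (2,5,4),\ (2,6,3),\\
(3,6,1),\ (3,6,2),\ (3,7,1),\ (3,8,1),\ (3,9,1),\ (4,8,1).
\end{array}
\end{equation}
We use this part of the classification of Guralnick and Lawther
\cite[Tables 1.1--1.5]{GL}.

\begin{quote}
For $e\ge1$ and $1\le l\le D-2$, the stabiliser in $\PP\GL(V)$ of a general
$l$-dimensional subspace of $\Ho^0(\GG,\cO(e))$ is non-trivial exactly when $e=1$
and $(k,n,l)$ is in \eqref{genlist}. For $k\ge3$ it is infinite only for
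$(3,6,1)$, $(3,6,2)$, $(3,7,1)$, $(3,8,1)$, where its dimension is $16$, $2$,
$14$, $8$.
\end{quote}

This does not cover the second component of $\aut(\GG)$ for $n=2k$, nor
equations of different degrees. The next two lemmas deal with these.

\begin{lemma}\label{outer}
If $1\le l\le D-2$ and $(k,n,l)$ is not in \eqref{genlist}, then
$\aut(X,\GG)$ is trivial for the general $X=\GG\cap H^l$.
\end{lemma}
\begin{proof}
The group meets $\PP\GL(V)$ trivially. So a non-trivial element can exist only
for $n=2k$, and it is an involution $U\mapsto U^\perp$ given by a symmetric or a
skew form on $V$. These involutions make up two families, of dimensions
$k(2k+1)-1$ and $k(2k-1)-1$. Let $M_\pm$ be the dimensions of the eigenspaces of
one of them on $\Lambda^*$. The invariant subspaces $W$ whose eigenspaces have
the dimensions $l_\pm$ form a set of codimension
\[
\delta=l_+(M_--l_-)+l_-(M_+-l_+)\ \ge\ l\,\bigl(\min M_\pm-l/2\bigr).
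\]
It suffices to show that $\delta$ exceeds the dimension of the family.

In a hyperbolic basis the involution permutes the Pl\"ucker coordinates up to
scalars and fixes $2^k$ of them. Thus $M_\pm\ge\mu:=(\binom{2k}k-2^k)/2$. For
$k\ge5$ we have $\mu\ge k(2k+1)>l$, so $\delta\ge\mu-1/2>k(2k+1)-1$. For $k=4$ we
have $\mu=27$ and $2\le l\le14$, so $\delta\ge52>35$. For $k=3$ we have
$3\le l\le7$. In the symmetric case $M_\pm=10$, and $\delta>20$. In the skew case
$(M_+,M_-)=(14,6)$, and
\[
\delta=6l-2l_-(l_+-4)\ge6l-(l-4)^2/2>14 .\qedhere
\]
\end{proof}

\begin{lemma}\label{eigen}
Let $Y$ be $\GG$ or a smooth linear section of dimension at least three, and put
$M=h^0(\cO_Y(1))$. Let $g\in\aut(Y,\GG)$ be non-trivial of finite order, and let
$e\ge2$ and $1\le m<\dim Y$. Then the $g$-invariant subspaces have codimension at
least $2M-5$ in the Grassmannian of $m$-dimensional subspaces of
$\Ho^0(\cO_Y(e))$.
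\end{lemma}
\begin{proof}
Choose a lift of finite order of $g$ to the ring $R_Y$. We first note that $g$
fixes no prime divisor of $Y$ pointwise. Such a divisor would lie in a proper
linear subspace. Since $\cO_Y(1)$ generates the Picard group, it would be a
hyperplane section, and Theorem \ref{extension} would give $g=1$.

Take general linear forms $x_1,x_2$. The vanishing of $x_1,x_2,gx_1,gx_2$ at a
point imposes four conditions on $(x_1,x_2)$ if the point is moved by $g$, and
two if it is fixed. The fixed points have codimension at least two, so the four
forms define a subset of codimension four. Hence they are a regular sequence in
$R_Y$, and their linear syzygies are the six-dimensional space of Koszul
syzygies.

Let $\chi\in\CC$. A pair of linear forms $(y_1,y_2)$ with
$(g-\chi)(x_1y_1+x_2y_2)=0$ gives the syzygy $(-\chi y_1,-\chi y_2,gy_1,gy_2)$.
The syzygy $(x_2,-x_1,0,0)$ is not of this form, so these pairs form a space of
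dimension at most five. Therefore every eigenspace of $g$ on $\Ho^0(\cO_Y(2))$
has codimension at least $2M-5$. Multiplication by a power of an eigenvector of
degree one gives the same bound in degree $e$. The invariant $m$-dimensional
subspaces then have codimension at least $m(2M-5-(m-1))$. This is at least
$2M-5$, because $m<M\le2M-5$.
\end{proof}

\begin{theorem}\label{general}
Let $X\subset\G(k,n)$ be a general complete intersection of given degrees, with
$l\ge1$ and $\dim X\ge2$. Then $\aut(X,\GG)$ is non-trivial if and only if $X$ is
a linear section and $(k,n,l)$ is in \eqref{genlist}.
\end{theorem}
\begin{proof}
The linear case has been settled above. Otherwise let $Y$ be cut out by the
linear equations of $X$, let $e$ be the smallest degree greater than one, and let
$W_e\subset\Ho^0(\cO_Y(e))$ be the span of the equations of degree $e$. The group
$\aut(X,\GG)$ preserves $Y$ and $W_e$, and it is finite by Theorem \ref{main}. If
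$k=2$ and $Y=\GG$, it is trivial by \cite{GL}.

In all other cases the conjugacy class in $\aut(Y,\GG)$ of an element of finite
order has dimension less than $2M-5$:
\begin{itemize}
\item If $k\ge3$ and $Y=\GG$, then $2M-5\ge n^2-1$, and the element has a
centraliser of positive dimension.
\item If $k\ge3$ and $Y\ne\GG$, the group is finite, or it has dimension at most
$16$ while $M\ge18$.
\item If $k=2$ and $Y=\GG\cap H$, then by \cite{PV} the group is connected, of
dimension $n(n+1)/2$ and rank $\lceil n/2\rceil$. So the class has dimension at
most $n^2/2<n^2-n-7=2M-5$.
\item If $k=2$ and $Y=\GG\cap H^2$, then by \cite{PV} the group has dimension
$n+3$ or $3n/2$, which is less than $n^2-n-9=2M-5$. For higher codimension its
dimension is at most $3$, while $M\ge7$.
\end{itemize}
There are only countably many classes of elements of finite order. So by Lemma
\ref{eigen} a very general $W_e$ is preserved by no non-trivial element of finite
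order, and a very general $X$ has a trivial group. This condition on $X$ is
constructible, hence it holds for the general $X$.
\end{proof}

\section{$\GG(1,2m-1)\cap H^3$ and $\GG(1,2m-1)\cap H^4$}\label{even}

In the next two sections $k=2$, and we determine the identity component
$\aut^0(X)$ for the smooth sections in the list \eqref{list}. We begin with
$n=2m\ge6$.

\begin{lemma}\label{pfsmooth}
If $X=\G(2,2m)\cap H^l$ is smooth and $l\le4$, then the Pfaffian defines a smooth
hypersurface $P\subset\PP(W)$ of degree $m$.
\end{lemma}
\begin{proof}
Let $0\ne\omega\in W$ be degenerate. If its corank were at least four, then
$\G(2,\ker\omega)$ would meet the other $l-1\le3$ hyperplanes, and $X$ would be
singular. So the corank is two, and $d\Pf(\omega)$ is the Pl\"ucker point of
$\ker\omega$. This point is not on $X$, so it is not annihilated by $W$.
\end{proof}

For $l\le2$ the lemma says that every smooth section has the normal form used in
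\cite[Sections 2 and 3]{PV}, so its identity component is the one found there.

\begin{theorem}\label{eventhm}
Let $X=\G(2,2m)\cap H^l$ be smooth, with $m\ge3$ and $l\in\{3,4\}$. For $l=3$ the
group $\aut^0(X)$ is trivial, $\CC$, $\CC^*$ or $\PP\GL(2,\CC)$. For $l=4$ it is
trivial or $\CC^*$. It contains $\CC^*$ if and only if $V$ is the direct sum of
two subspaces that are isotropic for all $\omega\in W$.
\end{theorem}
\begin{proof}
The smooth hypersurface $P$ is irreducible and has only finitely many projective
automorphisms. So the Lie algebra $\mathfrak a\subset\mathfrak{sl}(V)$ of
$\aut(X)$ acts on $W$ by scalars. These are zero, since $\mathfrak a$ annihilates
the Pfaffian.

Fix a non-degenerate $\omega_0\in W$ and write
$\omega(u,v)=\omega_0(A_\omega u,v)$. Up to a constant,
$\det A_\omega=\Pf(\omega)^2$. As $\Pf|_W$ is irreducible, $V$ has length at most
two as a module over the algebra generated by the $A_\omega$. By Schur's lemma
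its endomorphism algebra $\mathcal B$ is $\CC$, $\CC\times\CC$, $\CC[x]/(x^2)$ or
$\mathrm M(2,\CC)$. It is closed under the adjoint $x\mapsto x^*$ with respect to
$\omega_0$, and $\mathfrak a=\{x\in\mathcal B\mid x^*=-x\}$.

Let $x\in\mathcal B$ be neither zero nor invertible. The determinant of
$A_\omega$ on $V/\ker x$ is a proper non-constant factor of $\Pf(\omega)^2$, hence
a multiple of $\Pf(\omega)$ by a constant. If $x^*=\pm x$, then so is the
determinant of the form $\omega(xu,v)$ on $V/\ker x$. For $x^*=x$ this form is
skew, and its determinant is a square, which is impossible. After subtracting an
eigenvalue we see that all self-adjoint elements of $\mathcal B$ are scalars. So
$\mathcal B=\CC\oplus\mathfrak a$, and the four algebras give the trivial group,
$\CC^*$, $\CC$ and $\PP\GL(2,\CC)$.

In the last two cases $\mathfrak a$ contains a nilpotent $x\ne0$. Then the forms
$\omega(xu,v)$ are symmetric, so $P$ is a symmetric determinantal hypersurface.
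The symmetric matrices of corank at least two have codimension three, so for
$l=4$ this would make $P$ singular.

Finally, if $0\ne x\in\mathfrak a$ is semisimple, then $x^2$ is a scalar, and the
two eigenspaces of $x$ are isotropic for all $\omega\in W$. Conversely such a
decomposition gives an action of $\CC^*$, as in Proposition \ref{examples}.
\end{proof}

\section{$\GG(1,2m)\cap H^3$}\label{odd}

Let $n=2m+1\ge5$ and $l\le3$. A section $X$ is smooth if and only if every
non-zero $\omega\in W$ has corank one, because otherwise $\G(2,\ker\omega)$ has
dimension at least two and meets the other hyperplanes. So for $l\le2$ the groups
of \cite[Sections 5 and 6]{PV} are those of all smooth sections.

Let $l=3$ and let $X$ be smooth. The \emph{center} $\ker\omega\in\PP(V)$ has as
coordinates the $2m+1$ principal Pfaffians of $\omega$ of degree $m$. They have
no common zero in $\PP(W)$, so they generate an ideal $\mathfrak c$ of
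codimension three in $A=\sym\,W^*$. By the theorem of Buchsbaum and Eisenbud
\cite{BE}, the minimal free resolution of $A/\mathfrak c$ is
\[
0\to A(-2m-1)\to V\otimes A(-m-1)\xrightarrow{\ \omega\ }V^*\otimes A(-m)\to A .
\]
In particular the Pfaffians are linearly independent, and $A/\mathfrak c$ is
Gorenstein with socle in degree $2m-2$. By Macaulay's duality, $\mathfrak c$ is
the annihilator of a ternary form $F\in\sym^{2m-2}W$, unique up to a scalar. As
$\mathfrak c_{m-1}=0$, the quadratic form that $F$ defines on $\sym^{m-1}W^*$ is
non-degenerate.

\begin{theorem}\label{oddthm}
The automorphism group of a smooth section $X=\G(2,2m+1)\cap H^3$ is isomorphic
to the stabiliser of $\PP(F)$ in $\PP\GL(W)$. Its identity component is trivial,
$\CC$, $\CC^*$ or $\PP\GL(2,\CC)$.
\end{theorem}
\begin{proof}
The centers form an irreducible variety that spans $\PP(V)$, so only the identity
of $\PP\GL(V)$ fixes all of them. Hence $\aut(X)$ acts faithfully on $\PP(W)$,
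and it preserves $\mathfrak c$ and $\PP(F)$. Conversely let $g\in\GL(W)$ preserve
$\mathfrak c$. By the uniqueness of minimal resolutions there are
$T_1,T_2\in\GL(V)$ with $(g\omega)(u,v)=\omega(T_1u,T_2v)$ for all $\omega\in W$.
The left and right kernels of $g\omega$ agree, so $T_1T_2^{-1}$ fixes every
center and is a scalar. Thus $g$ is induced by an automorphism of $X$.

Let $\Gamma$ be the identity component of the stabiliser of $\PP(F)$ in $\SL(W)$.
It acts on $\sym^{m-1}W^*$ by similitudes of determinant one, hence orthogonally,
and it fixes $F$. The weights of a two-dimensional torus of $\SL(W)$ on this
space span a triangle, which is not centrally symmetric. So $\Gamma$ has rank at
most one. A nilpotent element of rank one of $\mathfrak{sl}(W)$ acts with exactly
one Jordan block of each size $1,\dots,m$. This is impossible in an orthogonal
Lie algebra, where blocks of size two occur in pairs. Every two-dimensional space
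of strictly triangular $3\times3$ matrices contains a matrix of rank one, so the
unipotent subgroups of $\Gamma$ have dimension at most one.

If $\dim\Gamma\ge2$, a Borel subgroup of $\Gamma$ therefore has dimension two,
and $\dim\Gamma\le3$. This Borel subgroup is generated by a regular unipotent
subgroup and a torus normalising it, so it is a Borel subgroup of some
$\SO(3,\CC)\subset\SL(W)$. A vector fixed by a Borel subgroup is fixed by the
whole group. Hence $\Gamma=\SO(3,\CC)\cong\PP\GL(2,\CC)$.
\end{proof}

For $m=2$ the form $F$ is a smooth conic, and we recover the group
$\PP\GL(2,\CC)$ of $\GG(1,4)\cap H^3$ from \cite[Section 7]{PV}.

\section{Appendix: Twisted Forms}

We recall what Bott's theorem says about $\Omega_\GG^p(t)$, see Snow \cite{Sn}.
Call a pair $a<b$ an \emph{ascent} of $\nu\in\ZZ^n$ if $\nu_a<\nu_b$. The bundle
$\Omega_\GG^p$ is a direct sum of irreducible homogeneous bundles, one for each
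permutation $\nu$ of $(1,\dots,n)$ that has $p$ ascents and satisfies
\[
\nu_1>\dots>\nu_k,\qquad\nu_{k+1}>\dots>\nu_n .
\]
Let $\lambda=(1,\dots,1,0,\dots,0)$ with $k$ ones. The twist of the summand $\nu$
by $\cO(t)$ has cohomology only if the entries of $\nu+t\lambda$ are distinct. In
that case the cohomology is an irreducible representation, and its degree is the
number of ascents of $\nu+t\lambda$.

The following proposition sharpens, for Grassmannians, the inequality
$p\le D(t+q)/n$ of Biswas, Chaput and Mourougane \cite{BCM}.

\begin{proposition}\label{twisted}
Suppose that $\Ho^q(\GG,\Omega_\GG^p(t))\ne0$ with $t\ge0$. Then
\[
0\le p-q\le Dt/n .
\]
If $t>0$, then also $p-q\le k(t-1)$, and $p-q=Dt/n$ implies $p+q=D$.
\end{proposition}
\begin{proof}
Choose a summand $\nu$ that contributes. The ascents of $\nu$ that are not ascents
of $\nu+t\lambda$ form the set
\[
Z=\{(a,b)\mid a\le k<b,\ 0<\nu_b-\nu_a<t\},
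\]
and no new ascents arise. So $|Z|=p-q$. For $t=0$ we are done. For $t>0$ each $a$
occurs in at most $t-1$ pairs, so $|Z|\le k(t-1)$.

Let $\nu'$ be the permutation of $(1,\dots,n)$ whose entries are in the same
order as those of $\nu+t\lambda$. With the unit vectors $u_1,\dots,u_n$ we have
\[
\sigma:=\nu'-\nu=\sum_{(a,b)\in Z}(u_a-u_b).
\]
The entries of $\nu+t\lambda$ are distinct integers. So for $(a,b)\in Z$ we have
$\nu'_a-\nu'_b\le\nu_a+t-\nu_b$, that is $\sigma_a-\sigma_b\le t$. Summing over $Z$
gives $|\sigma|^2\le t|Z|$. On the other hand, the first $k$ entries of $\sigma$
add up to $|Z|$ and the others to $-|Z|$. By the Cauchy--Schwarz inequality
\[
|\sigma|^2\ge|Z|^2\Bigl(\frac1k+\frac1{n-k}\Bigr)=\frac nD\,|Z|^2 .
\]
Hence $|Z|\le Dt/n$.

If equality holds, then $|\sigma|^2=t(p-q)$, and $\sigma$ is constant on both
blocks. This means $\sigma=t\bigl(\lambda-\frac kn(1,\dots,1)\bigr)$, so
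\[
\langle\sigma,\nu\rangle=t\bigl(\nu_1+\dots+\nu_k-k(n+1)/2\bigr)=t\,(D/2-p).
\]
From $|\nu'|=|\nu|$ we get $0=2\langle\sigma,\nu\rangle+|\sigma|^2=t\,(D-p-q)$.
\end{proof}

\begin{lemma}\label{oneforms}
For $0<q<D$ the only non-zero group $\Ho^q(\Omega_\GG(t))$ is
$\Ho^1(\Omega_\GG)=\CC$. The space $\Ho^0(\Omega_\GG(t))$ is zero for $t\le1$ and
irreducible for $t\ge2$. Moreover $\Ho^0(T_\GG(-1))=0$.
\end{lemma}
\begin{proof}
For $p=1$ there is a single $\nu$. After subtraction of a constant, the two blocks
of $\nu+t\lambda$ are
\[
(t+k-1,\dots,t+1,\ t-1)\qquad\text{and}\qquad(0,\ -2,\dots,-(n-k)).
\]
For $t\ge2$ there is no ascent, for $t=1$ an entry is repeated, and for $t=0$
there is one ascent. For $t<0$ the interval $[t+1,t+k-1]$ avoids the second block
only if it lies below it, which gives $D$ ascents, or if it is $\{-1\}$. In the
latter case $k=2$, and the entry $t-1=-3$ is repeated because $n\ge5$. Finally
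$T_\GG(-1)=\Omega_\GG^{D-1}(n-1)$ has no sections by Proposition \ref{twisted},
since $D-1>D(n-1)/n$.
\end{proof}

\end{document}
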